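# A rearrangement proof of the Faber–Krahn inequality for the Robin $p$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that, among bounded Lipschitz open sets of given volume, the ball is the unique minimizer of the first Robin eigenvalue of the $p$-Laplacian. The proof uses no eigenfunction, either on the domain or on the ball. We symmetrize a test function and truncate its logarithmic slope. This bounds its Rayleigh quotient from below by an average of Rayleigh quotients on smaller balls, and scaling finishes the argument. The same estimate gives the equality case.

## 1. Introduction

Fix $N\ge2$, $1<p<\infty$ and $0<\beta<\infty$. Write $\mathcal H$ for $(N-1)$-dimensional Hausdorff measure and $B_r=\{x\in\mathbb R^N:|x|<r\}$. Let $\Omega\subset\mathbb R^N$ be a nonempty bounded open set with Lipschitz boundary, not necessarily connected. Put

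$$
E_\Omega(u)=\int_\Omega|\nabla u|^p\,dx+\beta\int_{\partial\Omega}|u|^p\,d\mathcal H,
\qquad
\lambda(\Omega)=\inf_{0\ne u\in W^{1,p}(\Omega)}\frac{E_\Omega(u)}{\int_\Omega|u|^p\,dx}.
$$

The number $\lambda(\Omega)$ is the first eigenvalue of $-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=\lambda|u|^{p-2}u$ with the Robin condition $|\nabla u|^{p-2}\partial_n u+\beta|u|^{p-2}u=0$.

**Theorem.** *If $|B_R|=|\Omega|$, then $\lambda(\Omega)\ge\lambda(B_R)$. Equality holds if and only if $\Omega$ is a ball.*

This contains Theorems 1.1 and 1.2 of Dai and Fu [DF], which are stated for smooth domains.

### Known proofs

For $p=2$ the inequality is due to Bossel [B] in the plane and to Daners [D] in every dimension. The equality case is due to Daners and Kennedy [DK]. For general $p$ the theorem was proved by Dai and Fu [DF] and, on Lipschitz domains, by Bucur and Daners [BD].

The simplest previous proof of the full theorem that I know is that of [BD]. It follows Bossel's level-set method, which remains the method of recent extensions such as [CWZ, DTT]. It requires:

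1. existence, positivity and regularity of a first eigenfunction on $\Omega$;
2. a formula for $\lambda(\Omega)$ on almost every level set of that eigenfunction;
3. a differential inequality, used to select a good level;
4. radial symmetry of the first eigenfunction $\psi$ of the ball, and monotonicity of $|\nabla\psi|/\psi$;
5. transplantation of $|\nabla\psi|/\psi$ to $\Omega$, followed by the isoperimetric inequality and an analysis of equality.

Bucur and Giacomini [BG1] extended this method to nonsmooth sets for $p=2$. A different proof uses existence and regularity theory for free discontinuity problems [BG2, BGT]. Proofs by Talenti-type comparison cover $p=N=2$ [ANT] and $p\ge N$ [AGM].

### What is new

The theorem is known, and the contribution here is the proof. It replaces items 1–5 by one rearrangement inequality for test functions, the Proposition in Section 3. To my knowledge that inequality is new. The proof uses no minimizer, Euler–Lagrange equation, regularity theory, maximum principle or analysis of a radial ODE. Its geometric inputs are the coarea formula and the isoperimetric inequality, as in the classical Dirichlet case.

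One idea is inherited from [B, D, BD]. Step 3 below uses a multiplier that is constant on level sets and bounded by $\beta$, and it is an integrated form of their estimate. In those papers the multiplier comes from the eigenfunction of the ball. Here it is read off from the test function itself, and it is bounded by $\beta$ by definition. The superposition formula (6) is what makes this choice work.

Sections 3 and 4 contain the whole proof. Section 5 derives a stability estimate as a by-product.

## 2. Standard tools

Let $P$ denote the De Giorgi perimeter in $\mathbb R^N$, and let $S(r)=P(B_r)=\mathcal H(\partial B_r)$. We use the following textbook facts [AFP, EG, M].

* **Density.** Nonconstant polynomials are dense in $W^{1,p}(\Omega)$. Indeed, restrictions of smooth functions on $\mathbb R^N$ are dense, and these can be approximated by polynomials in the $C^1$ norm on a cube. By the trace theorem, $E_\Omega$ is continuous on $W^{1,p}(\Omega)$.
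* **Coarea.** If $w\in C^1(\mathbb R^N)$ and $a\ge0$ is a Borel function, then
$$\int_\Omega a(w)|\nabla w|\,dx=\int_{\mathbb R}a(t)\,\mathcal H(\Omega\cap\{w=t\})\,dt .$$
* **Perimeter.** For open $U$ we have $P(U)\le\mathcal H(\partial U)$. The perimeter is lower semicontinuous under $L^1$ convergence of indicator functions.
* **Isoperimetry.** If $|U|=|B_r|$, then $P(U)\ge S(r)$, with equality only if $U$ is a ball up to a null set.

From now on $|B_R|=|\Omega|$ and $b=\beta^{1/(p-1)}$. For $0<r\le R$ put

$$
I(r)=\inf\{P(U):\ U\subset\Omega\text{ open},\ |U|\ge|B_r|\}.
$$

The function $I$ is nondecreasing, and $S(r)\le I(r)\le P(\Omega)<\infty$. A reader who wants only the inequality, without the equality case, may replace $I$ by $S$ throughout.

## 3. The rearrangement

We identify a function on $[0,R]$ with the corresponding radial function on $\overline{B_R}$.

**Proposition.** *Let $u$ be a nonconstant polynomial. There are a Lipschitz function $v:[0,R]\to[e^{-bR},1]$ and a finite positive Borel measure $m$ on $(0,R]$ such that*

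$$
\int_\Omega|u|^p\,dx=\int\Big(\int_{B_r}v^p\,dx\Big)\,dm(r), \tag{1}
$$

$$
E_\Omega(u)\ge\int\Big(\int_{B_r}|\nabla v|^p\,dx+\beta\,v(r)^pI(r)\Big)\,dm(r). \tag{2}
$$

*In particular, $E_\Omega(u)\ge\int E_{B_r}(v)\,dm(r)$.*

The function $v$ follows the Schwarz rearrangement of $|u|$, except that its logarithmic slope is capped at $b$. The measure $m$ records the remaining decrease, which is paid for by Robin boundary terms.

**Proof.** *Step 1: symmetrize.* Let $w=|u|^p\in C^1(\mathbb R^N)$ and $T=\sup_\Omega w>0$. For $0\le t\le T$ let $U_t=\{x\in\Omega:w(x)>t\}$, and define $\rho(t)$ by $|B_{\rho(t)}|=|U_t|$. The level sets of $w$ are Lebesgue null, so the nonincreasing function $\rho$ is continuous and $\rho(0)=R$. Also $\rho(T)=0$ and $\rho>0$ on $[0,T)$.

For $0\le r\le R$ put $f(r)=\min\{t:\rho(t)\le r\}$. Then

$$
f(r)>t\iff r<\rho(t),\qquad\qquad \rho(f(r))=r. \tag{3}
$$

Thus $f$ on $B_R$ has the same distribution as $w$ on $\Omega$. Moreover, $f>0$ on $[0,R)$ and $f(R)=0$.

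Let $\nu$ be the image under $\rho$ of Lebesgue measure on $[0,T)$. It is a finite measure on $(0,R]$. By (3), $\nu((r,R])=f(r)$, so $\nu$ is the Stieltjes measure $-df$.

*Step 2: truncate the logarithmic slope.* Write the Lebesgue decomposition $d\nu=k\,dr+d\nu_s$. Here $k\ge0$ is Borel, and $\nu_s$ is carried by a Lebesgue-null Borel set $Z\subset[0,R]$, which we take to contain $0$ and $R$. Define

$$
g=\min\Big\{\frac{k}{pf},\,b\Big\}\ \text{ off }Z,\qquad g=b\ \text{ on }Z,\qquad v(r)=\exp\Big(-\int_0^r g\Big).
$$

Then $v$ is Lipschitz, $e^{-bR}\le v\le1$, and $|\nabla v|=gv$ almost everywhere. The measure

$$d\nu-pgf\,dr=(k-pbf)^+\,dr+d\nu_s$$

is positive and is carried by $\{g=b\}$. Dividing it by $v^p$ gives a finite positive measure $m$ with

$$
d\nu=pgf\,dr+v^p\,dm, \tag{4}
$$

$$
g^{p-1}\le\beta\ \text{ everywhere},\qquad g^{p-1}=\beta\quad m\text{-almost everywhere}. \tag{5}
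$$

Since $v^{-p}$ is Lipschitz, the product rule for Stieltjes measures applies. With (4) it gives

$$d(fv^{-p})=v^{-p}(-d\nu+pgf\,dr)=-dm .$$

Integrating over $(s,R]$ and using $f(R)=0$, we get $f(s)=v(s)^p\,m((s,R])$. Equivalently,

$$
f=\int v^p\,\mathbf 1_{B_r}\,dm(r)\qquad\text{on }B_R. \tag{6}
$$

Integrating (6) over $B_R$ proves (1). Multiplying (6) by $g^p$ and then integrating gives

$$
D:=\int_{B_R}g^pf\,dx=\int\Big(\int_{B_r}|\nabla v|^p\,dx\Big)\,dm(r). \tag{7}
$$

*Step 3: estimate the energy.* Put $\gamma=g\circ\rho\circ w$ on $\Omega$. Since $w$ and $f$ have the same distribution and $\rho(f(r))=r$, we have $\int_\Omega\gamma^pw\,dx=D$.

Young's inequality says that $y^p\ge p\,z^{p-1}y-(p-1)z^p$ for $y,z\ge0$. With $y=|\nabla u|$ and $z=\gamma|u|$ it reads

$$
|\nabla u|^p\ge\gamma^{p-1}|\nabla w|-(p-1)\gamma^pw .
$$

Integrate over $\Omega$ using the coarea formula, and add $\beta\int_{\partial\Omega}w\,d\mathcal H$ in layer-cake form:

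$$
E_\Omega(u)+(p-1)D\ \ge\int_0^T\Big[g(\rho(t))^{p-1}\,\mathcal H(\Omega\cap\{w=t\})+\beta\,\mathcal H(\partial\Omega\cap\{w\ge t\})\Big]dt .
$$

The two sets in the bracket cover $\partial U_t$, and $\mathcal H(\partial U_t)\ge P(U_t)\ge I(\rho(t))$ for $t<T$. Since $\beta\ge g^{p-1}$, the bracket is at least $g(\rho(t))^{p-1}I(\rho(t))$. Using the definition of $\nu$, then (4) and (5), and finally $I\ge S$, we obtain

$$
\begin{aligned}
E_\Omega(u)+(p-1)D&\ge\int g^{p-1}I\,d\nu\\
&=p\int_0^Rg^pfI\,dr+\beta\int v^pI\,dm\\
&\ge pD+\beta\int v^pI\,dm .
\end{aligned}
$$

Subtract the finite number $(p-1)D$ and use (7). This is (2). ∎

## 4. Proof of the Theorem

**The inequality.** Write $\Lambda=\lambda(B_R)$. Let $u$ be a nonconstant polynomial, and take $v$ and $m$ from the Proposition. For $0<r\le R$ put $\theta=r/R\le1$. Testing the definition of $\Lambda$ with $x\mapsto v(\theta x)$ and changing variables gives

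$$
\Lambda\int_{B_r}v^p\,dx\le\theta^p\int_{B_r}|\nabla v|^p\,dx+\theta\beta\,v(r)^pS(r)\le\theta\,E_{B_r}(v).
$$

Put $\kappa=\beta e^{-pbR}/|\Omega|$. The bounds on $v$ give $\beta v(r)^p\ge\kappa\int_{B_r}v^p\,dx$. So the integrand in (2) satisfies

$$
E_{B_r}(v)+\beta v(r)^p\big(I(r)-S(r)\big)\ge\Big[\frac Rr\Lambda+\kappa\big(I(r)-S(r)\big)\Big]\int_{B_r}v^p\,dx .
$$

The square bracket does not depend on $u$. Bound it below by its infimum over $r$, integrate against $m$, and use (1) and (2). Since nonconstant polynomials are dense, we conclude that

$$
\boxed{\ \lambda(\Omega)-\Lambda\ \ge\ \inf_{0<r\le R}\Big[\Big(\frac Rr-1\Big)\Lambda+\kappa\big(I(r)-S(r)\big)\Big].\ } \tag{8}
$$

Both terms in the bracket are nonnegative. Hence $\lambda(\Omega)\ge\lambda(B_R)$.

**The equality case.** Balls give equality by translation invariance. For the converse, we first check that $\Lambda>0$. Apply the divergence theorem to $|u|^px$ on $B_R$, with $u$ smooth, and use $pR|u|^{p-1}|\nabla u|\le|u|^p+(pR)^p|\nabla u|^p$. This gives

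$$
(N-1)\int_{B_R}|u|^p\,dx\le(pR)^p\int_{B_R}|\nabla u|^p\,dx+R\int_{\partial B_R}|u|^p\,d\mathcal H ,
$$

so $\Lambda>0$.

Now suppose $\lambda(\Omega)=\Lambda$. Then the infimum in (8) is zero, so there are radii $r_j\to R$ with $I(r_j)\to S(R)$. By the definition of $I$, there are open sets $U_j\subset\Omega$ with $|\Omega\setminus U_j|\to0$ and $P(U_j)\to S(R)$. Lower semicontinuity gives $P(\Omega)\le S(R)$. By isoperimetry, $\Omega$ agrees with an open ball up to a null set.

Two open sets that agree up to a null set have the same closure, and a Lipschitz open set is the interior of its closure. Therefore $\Omega$ is that ball. ∎

## 5. A by-product: stability

This section is not needed for the Theorem. The Fraenkel asymmetry of a set $U$ is

$$\mathcal A(U)=\inf\{|U\triangle B'|/|U|:\ B'\text{ a ball},\ |B'|=|U|\}\in[0,2].$$

Fusco, Maggi and Pratelli [FMP] proved that there is $c_N>0$, depending only on $N$, such that

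$$
P(U)\ge S(s)\big(1+c_N\mathcal A(U)^2\big)\qquad\text{whenever }|U|=|B_s|,\ s>0. \tag{9}
$$

**Corollary.** *Under the hypotheses of the Theorem,*

$$
\lambda(\Omega)-\lambda(B_R)\ge\frac18\min\Big\{\frac{\lambda(B_R)}N,\ \frac{c_NN\beta e^{-pbR}}R\Big\}\,\mathcal A(\Omega)^2 .
$$

**Proof.** Put $A=\mathcal A(\Omega)$. We bound the bracket in (8) for each $r$.

If $1-r/R\ge A/(4N)$, its first term is at least $\Lambda A/(4N)\ge\Lambda A^2/(8N)$.

Otherwise, Bernoulli's inequality gives $(r/R)^N\ge1-A/4\ge1/2$. Hence $S(r)\ge S(R)/2$, and every $U$ admissible for $I(r)$ has $|\Omega\setminus U|\le A|\Omega|/4$. Let $B'$ be any ball with $|B'|=|U|$, and let $B''$ be the concentric ball of radius $R$. Then

$$
A|\Omega|\le|\Omega\triangle B''|\le|U\triangle B'|+2|\Omega\setminus U|\le|U\triangle B'|+\tfrac12A|\Omega| .
$$

Thus $\mathcal A(U)\ge A/2$, and (9) gives $I(r)-S(r)\ge c_NS(R)A^2/8$. Finally, $\kappa S(R)=N\beta e^{-pbR}/R$. ∎

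For $p=2$, an estimate of this form was proved for all open sets of finite measure by Bucur, Ferone, Nitsch and Trombetti [BFNT]. Their proof uses a free discontinuity problem in $SBV$, and in their last section they ask whether $SBV$ theory can be avoided for Lipschitz sets. The proof above shows that it can, in every dimension. Another approach to the planar case is given in [ABCMP].
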